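\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Fpq}{\mathcal{F}^{p,q}_{\alpha}}
\newcommand{\M}{\mathcal{M}}

\title[Atomic decomposition of mixed-norm Fock spaces]{A Pointwise Proof of the Atomic Decomposition for Mixed-Norm Fock Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fang and Tien that every
function in the mixed-norm Fock space \(\Fpq\), \(0<p,q\le\infty\), is a sum of
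normalized Fock kernels with coefficients in an annular mixed sequence space.
The error made in discretizing the reproducing formula is a pointwise
contraction for an exponential maximal function. It can therefore be removed
once, in a Banach space that does not involve \(p\) or \(q\). No separate
argument is needed for \(p<1\), and the mesh size and the coefficient map are
independent of both exponents. The same tools prove Fang and Tien's sharp
circle-mean estimate and their re-centering theorem, the latter with exponential
decay and without a bi-Lipschitz hypothesis.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\subsection{Motivation}

The usual way to expand an analytic function in reproducing kernels is to
replace the reproducing integral by a sum over cells of size \(\delta\), and
then to remove the error by a Neumann series. Fang and Tien \cite{FT} follow
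this route in the mixed-norm Fock spaces \(\Fpq\) when \(p\ge1\). For \(p<1\)
they apply the \(p\)-triangle inequality cell by cell. This bounds the error by
\(O(\delta^{3-2/p})\), which need not be small.

\smallskip
\noindent
They overcome the loss by expanding in Taylor jets, approximating the jets by
displaced kernels, moving those kernels back to the cell centers, and iterating
a second time. The third step is their re-centering theorem. Its proof and
application use the sampling theorem for \(\mathcal F^2_\alpha\),
inverse-closedness of a matrix algebra, and Laczkovich's theorem on uniformly
spread sets.

\smallskip
\noindent
We show that the original discretization already works for all exponents. The
point is to estimate and remove its error \emph{before} taking any mixed norm.
The proof then needs only the mean value property, the inequalities of Minkowski
and Young, and one Neumann series.

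\subsection{Background}

Discretization of reproducing formulas goes back to Coifman and Rochberg
\cite{CR}. For the classical spaces \(\mathcal F_\alpha^p\), the atomic
decomposition is due to Janson, Peetre and Rochberg \cite{JPR} when \(p\ge1\)
and to Wallst\'en \cite{Wal} when \(p<1\); see also \cite[Chapter~2]{Zhu}.
Blasco and Galbis \cite[Section~3]{BG} studied the spaces \(\Fpq\) and bounded
circle means by \(e^{\alpha r^2/2}\|f\|_{\Fpq}\). The sharp polynomial
correction and the mixed-norm atomic decomposition are from \cite{FT}. The
companion paper \cite{FT2} reconstructs functions from sampling sets of any
supercritical density, again using the Hilbert density theorem and
inverse-closedness. Our argument concerns fine meshes only.

\smallskip
\noindent
The devices we use are familiar in harmonic analysis. Our maximal function is
an exponential version of Peetre's \cite{Pee}, and we control it in the standard
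way, by an average of a small power. Measuring a sequence through a step
function comes from the coorbit theory of Feichtinger and Gr\"ochenig \cite{FG}.
Bounding the discretization error by the oscillation of the kernel is
Gr\"ochenig's method \cite{Gro}. Rauhut \cite{Rau} extended that theory to
quasi-Banach spaces, and Rauhut and Ullrich \cite{RU} combined it with Peetre
maximal functions. Closest in spirit are the works of Romero, van Velthoven and
Voigtlaender \cite{RVV} and of van Velthoven and Voigtlaender \cite{VV}, where
pointwise envelopes are preserved under inversion of operators close to the
identity.

\smallskip
\noindent
The contribution here is to combine these ideas into a direct proof for the
radial--angular norms, with rotation invariance taking the place of translation
invariance. No result from the papers just cited is assumed.

\subsection{Spaces, tilings, and standing notation}\label{subsec:notation}

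Fix \(\alpha>0\), let \(0<p,q\le\infty\), and read \(1/\infty\) as \(0\). Area
measure is denoted by \(dA\), the area of \(Q\) by \(|Q|\), and open discs by
\(B(z,r)\). The symbols \(\lesssim\) and \(\asymp\) indicate one- and two-sided
bounds with constants depending only on the fixed parameters.

\smallskip
\noindent
\textbf{Mixed norms.}
For a Borel function \(g\) on \(\C\), let \(M_p(g,r)\) be the quasi-norm of
\(\theta\mapsto g(re^{i\theta})\) in \(L^p(d\theta/2\pi)\). We view this mean as
a radial function on the plane, and put
\[
\M_pg(z):=M_p(g,|z|),\qquad \|g\|_{p,q}:=\|\M_pg\|_{L^q(\C,dA)} .
\]
For entire \(f\), set
\[
Wf(z):=|f(z)|e^{-\frac\alpha2|z|^2},\qquad
\|f\|_{\Fpq}:=\Bigl(\frac{\alpha q}{2\pi}\Bigr)^{1/q}\|Wf\|_{p,q},
\]
the numerical factor being \(1\) if \(q=\infty\). In polar coordinates this is
the quasi-norm of \cite{FT}, and \(\Fpq\) is the space on which it is finite.
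The normalized kernels satisfy
\[
\kappa_w(z):=e^{\alpha\overline wz-\frac\alpha2|w|^2},\qquad
W\kappa_w(z)=e^{-\frac\alpha2|z-w|^2}.
\]

\smallskip
\noindent
\textbf{Pockets.}
We recall the \(\delta\)-pocket tiling \(\mathcal P_\delta\) of
\cite[Definition~5.1]{FT}. Let \(0<\delta\le\frac12\),
\(N:=\lceil1/\delta\rceil\), and \(A_k:=\{k\le|z|<k+1\}\). Cut \(A_0\) into \(N\)
concentric rings of equal width, numbered outward by \(\nu=0,\dots,N-1\), and
cut ring \(\nu\) into \(2\nu+1\) equal sectors. For \(k\ge1\), cut \(A_k\) into
\(N\) concentric rings of equal area, and each ring into \((2k+1)N\) equal
sectors. The resulting half-open cells \(Q\) are the pockets. The center
\(\zeta_Q\) is the midpoint of \(Q\) in polar coordinates, although any point of
\(Q\) would serve below.

\smallskip
\noindent
\textbf{Coefficients.}
For \(c=(c_Q)_{Q\in\mathcal P_\delta}\), put \(c_k:=(c_Q)_{Q\subset A_k}\). The
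space \(\ell^{p,q}_w\) is defined by
\[
\|c\|_{\ell^{p,q}_w}:=\bigl\|\bigl(w_k\|c_k\|_{\ell^p}\bigr)_{k\ge0}\bigr\|_{\ell^q},
\qquad w_k:=(1+k)^{\frac1q-\frac1p}.
\]

\subsection{Main results and proof highlights}

\subsubsection{Circle-mean growth}
We begin with \cite[Theorem~1.1]{FT}, together with its sharpness.

\begin{theorem}\label{thm:growth}
Let \(\alpha>0\) and \(0<p,q\le\infty\). With constants depending only on
\(\alpha\) and \(q\),
\[
\sup_{\|f\|_{\Fpq}\le1}M_p(f,r)\asymp(1+r)^{-\frac1q}e^{\frac\alpha2r^2},
\qquad r\ge0 .
\]
\end{theorem}

\noindent
\textbf{Proof highlight.}
The radial function \(\M_p(Wf)\) satisfies a sub-mean inequality on unit discs,
and about \(1+r\) disjoint unit discs can be centered on the circle \(|z|=r\).

\subsubsection{Atomic decomposition}
The main theorem is \cite[Theorem~1.3]{FT}. There \(\delta_0\) is allowed to
depend on \(p\) and \(q\) as well.

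\begin{theorem}\label{thm:main}
For every \(\alpha>0\) there is \(\delta_0=\delta_0(\alpha)\in(0,\frac12]\) such
that the following hold for \(0<\delta<\delta_0\) and \(0<p,q\le\infty\), with
constants depending only on \(\alpha,p,q,\delta\).
\begin{enumerate}
\item[\textup{(i)}] \emph{Synthesis.} For \(c\in\ell^{p,q}_w\), the series
\(Sc:=\sum_{Q\in\mathcal P_\delta}c_Q\kappa_{\zeta_Q}\) converges absolutely and
locally uniformly, and \(\|Sc\|_{\Fpq}\lesssim\|c\|_{\ell^{p,q}_w}\).
\item[\textup{(ii)}] \emph{Coefficient recovery.} There is a bounded linear map
\(T:\Fpq\to\ell^{p,q}_w\), given by the same formula for all \(p,q\), such that
\(STf=f\). Consequently
\[
\|f\|_{\Fpq}\asymp\inf\bigl\{\|c\|_{\ell^{p,q}_w}:c\in\ell^{p,q}_w,\ Sc=f\bigr\},
\qquad f\in\Fpq .
\]
\end{enumerate}
\end{theorem}

\noindent
\textbf{Proof highlight.}
Let \(f^\sharp(z)=\sup_wWf(w)e^{-|z-w|}\). On a fine mesh, the discretization
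error \(R\) satisfies \((Rf)^\sharp\le\frac12f^\sharp\) at every point. This
yields an exact expansion whose coefficients are dominated by \(f^\sharp\). The
exponents enter only afterward, through the maximal inequality
\(\|f^\sharp\|_{p,q}\lesssim\|f\|_{\Fpq}\) and its analogue for step functions.

\subsection{Guide to the paper}

Section~\ref{sec:tools} proves Theorem~\ref{thm:growth} and the maximal
inequality. Section~\ref{sec:envelope} constructs the expansion and deduces the
re-centering theorem. Section~\ref{sec:atomic} takes norms and proves
Theorem~\ref{thm:main}. That proof consists of Lemmas
\ref{lem:mean}--\ref{lem:max}, Theorem~\ref{thm:pointwise}, and
Lemma~\ref{lem:tiling}; it uses neither circle-mean growth nor re-centering. We
do not revisit the embedding, Carleson measure, and duality theorems of
\cite{FT}.

\section{Circle-mean growth and analytic tools}\label{sec:tools}

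This section contains two standard lemmas, followed by their applications to
circle means and to the maximal function.

\subsection{Mean values and radial convolution}

\begin{lemma}[Mean values]\label{lem:mean}
Let \(f\) be entire and \(z\in\C\). For every \(s>0\),
\begin{equation}\label{eq:submean}
Wf(z)^s\le\frac{e^{\alpha s/2}}{\pi}\int_{B(z,1)}(Wf)^s\,dA .
\end{equation}
If \(Wf(w)=O(e^{|w|})\), then, with an absolutely convergent integral,
\begin{equation}\label{eq:repro}
f(z)=\frac\alpha\pi\int_\C f(w)e^{-\frac\alpha2|w|^2}\kappa_w(z)\,dA(w).
\end{equation}
\end{lemma}

\begin{proof}
The entire function \(h(u):=f(z+u)e^{-\alpha\overline zu-\frac\alpha2|z|^2}\)
has modulus \(Wf(z+u)e^{\frac\alpha2|u|^2}\). Subharmonicity of \(|h|^s\) on the
unit disc gives \eqref{eq:submean}. Under the growth hypothesis,
\(h(u)e^{-\alpha|u|^2}\) is integrable, so the mean value property on circles
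gives \(h(0)=\frac\alpha\pi\int h(u)e^{-\alpha|u|^2}dA(u)\). The substitution
\(w=z+u\) turns this into \eqref{eq:repro}.
\end{proof}

\begin{lemma}[Radial convolution]\label{lem:radial}
Let \(K,g\ge0\) be Borel functions with \(K\) radial and integrable, and let
\(1\le p,q\le\infty\). Then
\[
\M_p(K*g)\le K*\M_pg
\qquad\text{and}\qquad
\|K*g\|_{p,q}\le\|K\|_{L^1}\|g\|_{p,q}.
\]
\end{lemma}

\begin{proof}
Since \(K\) is radial, rotating the variable of integration gives
\[
(K*g)(ze^{i\theta})=\int_\C K(z-v)\,g(ve^{i\theta})\,dA(v).
\]
Minkowski's integral inequality in \(L^p(d\theta/2\pi)\) proves the first
estimate. Young's inequality in \(L^q(\C)\) then proves the second.
\end{proof}

\subsection{Sharp growth of circle means}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
\emph{Upper bound.} For \(q=\infty\) this is the definition of the norm. Let
\(q<\infty\), and put \(s:=\min\{1,p,q\}\), \(m:=\M_p(Wf)\), and
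\(\chi:=\pi^{-1}\mathbf 1_{B(0,1)}\). Apply \(\M_{p/s}\) to \eqref{eq:submean}.
Lemma~\ref{lem:radial} gives \(m^s\le e^{\alpha s/2}\chi*m^s\), and Jensen's
inequality then gives
\[
m^q\le e^{\alpha q/2}\,\chi*m^q .
\]
Take \(n:=\lfloor r\rfloor+1\ge(1+r)/2\) equally spaced points on \(|z|=r\). The
unit discs about them are disjoint, because \(2r\sin(\pi/n)\ge4r/n\ge2\) when
\(n\ge2\). Adding the last inequality over these points, we get
\[
\frac{1+r}{2}\,M_p(f,r)^qe^{-\frac{\alpha q}2r^2}
\le\frac{e^{\alpha q/2}}{\pi}\int_\C m^q\,dA
=\frac{2e^{\alpha q/2}}{\alpha q}\,\|f\|_{\Fpq}^q .
\]

\smallskip
\noindent
\emph{Lower bound.} For \(r\le1\), take \(f=1\). For \(r>1\) we test on a
monomial, as in \cite{FT}. The norm of \(z^n\) equals
\((2/\alpha q)^{n/2}\Gamma(\frac{nq}2+1)^{1/q}\) if \(q<\infty\), and
\((n/e\alpha)^{n/2}\) if \(q=\infty\). Put \(\lambda:=\alpha r^2\) and
\(n:=\lceil\lambda\rceil\). By Stirling's formula,
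\[
\frac{M_p(z^n,r)}{\|z^n\|_{\Fpq}}
\asymp e^{\frac n2}\Bigl(\frac\lambda n\Bigr)^{\frac n2}n^{-\frac1{2q}}
\gtrsim e^{\frac\alpha2r^2}r^{-\frac1q},
\]
since \(n\log(n/\lambda)\le n/\lambda\le1+1/\alpha\). None of the constants
involves \(p\).
\end{proof}

\subsection{A maximal inequality}

The \emph{envelope} of a function \(g\ge0\) on \(\C\) is
\[
g^*(z):=\sup_{w\in\C}g(w)e^{-|z-w|}.
\]
For entire \(f\) we write \(f^\sharp:=(Wf)^*\). The operation \(g\mapsto g^*\)
is monotone and subadditive. By the triangle inequality,
\begin{equation}\label{eq:env}
g(w)\le g^*(w)\le e^{|z-w|}g^*(z),\qquad z,w\in\C .
\end{equation}
Thus \(g^*\) is either identically infinite, or finite and continuous. Also
\(g^{**}=g^*\), so
\begin{equation}\label{eq:idem}
h\le Cg^*\quad\Longrightarrow\quad h^*\le Cg^* .
\end{equation}

\begin{lemma}[Maximal inequality]\label{lem:max}
Let \(0<p,q\le\infty\) and \(s:=\min\{1,p,q\}\). Suppose that a Borel function
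\(g\ge0\) satisfies \(g(w)^s\le b\int_{B(w,1)}g^s\,dA\) for every \(w\in\C\).
Then
\[
\|g^*\|_{p,q}\le C(b,s)\,\|g\|_{p,q}.
\]
In particular, by \eqref{eq:submean},
\(\|f^\sharp\|_{p,q}\lesssim\|f\|_{\Fpq}\) for every entire \(f\).
\end{lemma}

\begin{proof}
Let \(K(u):=e^{-s|u|}\). For \(v\in B(w,1)\) we have
\(e^{-s|z-w|}\le e^sK(z-v)\). The hypothesis therefore gives
\((g^*)^s\le be^s\,K*g^s\). Since \(p/s\ge1\) and \(q/s\ge1\),
Lemma~\ref{lem:radial} yields
\[
\|g^*\|_{p,q}^s=\|(g^*)^s\|_{p/s,\,q/s}
\le be^s\|K\|_{L^1}\|g^s\|_{p/s,\,q/s}
=be^s\|K\|_{L^1}\|g\|_{p,q}^s.\qedhere
\]
\end{proof}

\section{An envelope theorem for kernel expansions}\label{sec:envelope}

We now construct the expansion. The construction works on any sufficiently fine
partition of the plane and makes no reference to \(p\) or \(q\).

\subsection{Setup and statement of the theorem}

\begin{definition}
A \emph{\(\rho\)-partition} is a countable family of disjoint Borel sets \(Q\)
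of positive area that cover \(\C\) up to a null set, together with points
\(\zeta_Q\) such that \(|w-\zeta_Q|\le\rho\) for all \(w\in Q\). To a sequence
\(c=(c_Q)\) we attach the step function and the series
\[
\sigma_c:=\sum_Q\frac{|c_Q|}{|Q|}\mathbf 1_Q,\qquad
Sc:=\sum_Qc_Q\kappa_{\zeta_Q}.
\]
\end{definition}

\noindent
Let \(E\) be the space of entire functions with finite envelope, normed by
\[
\|f\|_E:=f^\sharp(0)=\sup_{w\in\C}|f(w)|e^{-\frac\alpha2|w|^2-|w|}.
\]
This weighted supremum norm controls uniform convergence on compact sets, so
\(E\) is a Banach space.

\begin{theorem}[Pointwise decomposition]\label{thm:pointwise}
There are \(\rho_0\in(0,\frac12]\) and \(C>0\), depending only on \(\alpha\),
such that the following hold for every \(\rho_0\)-partition.
\begin{enumerate}
\item[\textup{(i)}] If \(\sigma_c^*\) is finite, then \(Sc\) converges
absolutely and locally uniformly, and \((Sc)^\sharp\le C\sigma_c^*\).
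\item[\textup{(ii)}] There is a linear map \(T\) from \(E\) to sequences such
that \(\sigma_{Tf}\le Cf^\sharp\) and \(STf=f\) for every \(f\in E\).
\end{enumerate}
\end{theorem}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Consider a \(\rho\)-partition with \(\rho\le\frac12\).

\smallskip
\noindent
\emph{Step 1: Synthesis.}
The inequality \(-\frac\alpha2t^2\le\frac2\alpha-2t\) shows that
\(W\kappa_{\zeta_Q}(z)\le e^{1+2/\alpha}e^{-2|z-w|}\) for \(w\in Q\). Moreover,
\(|c_Q|=\int_Q\sigma_c\,dA\) and \(\sigma_c(w)\le e^{|z-w|}\sigma_c^*(z)\).
Hence
\[
|c_Q|\,W\kappa_{\zeta_Q}(z)\le e^{1+2/\alpha}\,\sigma_c^*(z)\int_Qe^{-|z-w|}\,dA(w).
\]
For \(z\) in a compact set, the right side is at most a fixed multiple of
\(\int_Qe^{-|w|}dA(w)\), which is summable over \(Q\). This proves the
convergence. Summing over \(Q\) gives
\(W(Sc)\le2\pi e^{1+2/\alpha}\sigma_c^*\), and (i) follows from \eqref{eq:idem}.

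\smallskip
\noindent
\emph{Step 2: The error is a pointwise contraction.}
For \(f\in E\), take the approximate coefficients that \cite{FT} uses for
\(p\ge1\):
\[
(Lf)_Q:=\frac\alpha\pi\int_Qf(w)e^{-\frac\alpha2|w|^2}
e^{i\alpha\im(\zeta_Q\overline w)}\,dA(w).
\]
Each \(Q\) has diameter at most \(1\), so \eqref{eq:env} gives
\begin{equation}\label{eq:L}
\sigma_{Lf}\le\frac{e\alpha}{\pi}f^\sharp .
\end{equation}
By \eqref{eq:idem} and Step~1, \(R:=I-SL\) maps \(E\) linearly into itself. By
\eqref{eq:repro},
\[
Rf(z)=\frac\alpha\pi\sum_Q\int_Qf(w)e^{-\frac\alpha2|w|^2}
\Bigl[\kappa_w(z)-e^{i\alpha\im(\zeta_Q\overline w)}\kappa_{\zeta_Q}(z)\Bigr]dA(w).
\]
Write \(\zeta_Q=w+h\), where \(|h|\le\rho\). Expanding the exponents shows that
the bracket equals
\[
\kappa_w(z)\Bigl(1-e^{\alpha\overline h(z-w)-\frac\alpha2|h|^2}\Bigr).
\]
Now use \(|1-e^\xi|\le e^{|\xi|}-1\) and \(Wf(w)\le e^{|z-w|}f^\sharp(z)\), and
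substitute \(u=z-w\). This gives \(W(Rf)\le\varepsilon(\rho)f^\sharp\), where
\[
\varepsilon(\rho):=\frac\alpha\pi\int_\C e^{|u|-\frac\alpha2|u|^2}
\Bigl(e^{\alpha\rho|u|+\frac\alpha2\rho^2}-1\Bigr)dA(u).
\]
By dominated convergence, \(\varepsilon(\rho)\to0\) as \(\rho\to0\). Fix
\(\rho=\rho_0(\alpha)\in(0,\frac12]\) with \(\varepsilon(\rho_0)\le\frac12\).
Then \eqref{eq:idem} yields
\begin{equation}\label{eq:contraction}
(Rf)^\sharp(z)\le\tfrac12f^\sharp(z),\qquad f\in E,\ z\in\C .
\end{equation}

\smallskip
\noindent
\emph{Step 3: Inversion.}
At \(z=0\), \eqref{eq:contraction} says that \(\|R\|_{E\to E}\le\frac12\). Thus
\(SL=I-R\) is invertible on \(E\), and \(T:=L(I-R)^{-1}\) satisfies \(ST=I\).
Given \(f\in E\), let \(g:=(I-R)^{-1}f\). Then \(g=f+Rg\), so
\eqref{eq:contraction} gives \(g^\sharp\le f^\sharp+\frac12g^\sharp\). Since
\(g^\sharp\) is finite everywhere, \(g^\sharp\le2f^\sharp\). Finally,
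\eqref{eq:L} gives \(\sigma_{Tf}=\sigma_{Lg}\le\frac{2e\alpha}\pi f^\sharp\).
\end{proof}

\subsection{Re-centering normalized Fock kernels}

Re-centering is the special case \(f=\kappa_\eta\).

\begin{corollary}\label{cor:recenter}
For every \(\rho_0\)-partition and every \(\eta\in\C\), there is an expansion
\[
\kappa_\eta=\sum_Qb_Q(\eta)\kappa_{\zeta_Q},\qquad
|b_Q(\eta)|\le C(\alpha)\,|Q|\,e^{-|\zeta_Q-\eta|},
\]
which converges absolutely in \(\mathcal F^2_\alpha=\mathcal F^{2,2}_\alpha\).
\end{corollary}

\begin{proof}
We have \(W\kappa_\eta(w)\le e^{1/(2\alpha)}e^{-|w-\eta|}\), and the triangle
inequality gives the same bound for \(\kappa_\eta^\sharp(w)\). Hence
\(b(\eta):=T\kappa_\eta\) satisfies
\(|b_Q(\eta)|\lesssim\int_Qe^{-|w-\eta|}dA(w)\). This proves the stated bound
and shows that \(b(\eta)\) is summable. Each \(\kappa_{\zeta_Q}\) has norm \(1\)
in \(\mathcal F^2_\alpha\), so the series converges absolutely in that space to
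its pointwise sum \(\kappa_\eta\).
\end{proof}

\begin{remark}
The corollary contains \cite[Theorem~4.3]{FT}. After null sets are removed, the
pocket decompositions considered there are \(\rho_0\)-partitions once
\(C_{\rm out}\delta\le\rho_0\). The decay asserted there follows from
\(e^{-t}\le C(\beta,\gamma)e^{-\gamma t^\beta}\), valid for \(t\ge0\),
\(0<\beta<1\), and \(\gamma>0\).
\end{remark}

\section{Atomic decomposition}\label{sec:atomic}

It remains to identify \(\|c\|_{\ell^{p,q}_w}\) with the mixed norm of the step
function \(\sigma_c\), and to take norms in Theorem~\ref{thm:pointwise}.

\subsection{Pocket geometry and the coefficient norm}

\begin{lemma}\label{lem:tiling}
Every pocket of \(\mathcal P_\delta\) has area \(a:=\pi/N^2\) and diameter less
than \(8\delta\). For \(0<p,q\le\infty\) and every sequence \(c\),
\[
\|\sigma_c\|_{p,q}\asymp\|c\|_{\ell^{p,q}_w},
\]
with constants depending only on \(p,q,\delta\).
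\end{lemma}

\begin{proof}
Ring \(\nu\) of \(A_0\) has area \(\pi(2\nu+1)/N^2\) and width \(1/N\). For
\(k\ge1\), a ring of \(A_k\) has area \(\pi(2k+1)/N\), and so width at most
\((2k+1)/(2kN)\le3/(2N)\). Dividing these areas by the number of sectors gives
\(|Q|=a\). The outer arc of a pocket has length at most
\(\frac{2\pi}N\cdot\frac{j+1}{2j+1}\le\frac{2\pi}N\), where \(j=\nu\) in the
first case and \(j=k\) in the second. Thus
\(\operatorname{diam}Q\le(\frac32+2\pi)/N<8\delta\).

\smallskip
\noindent
Let \(\Gamma\) be a ring of \(A_k\), let \(n\) be its number of pockets, and put
\(c_\Gamma:=(c_Q)_{Q\subset\Gamma}\). Then \(1+k\le n\le2N(1+k)\) and
\(|\Gamma|=na\). The pockets of \(\Gamma\) have equal angles, so \(\M_p\sigma_c\)
has the constant value \(a^{-1}n^{-1/p}\|c_\Gamma\|_{\ell^p}\) on \(\Gamma\).
Therefore
\[
\|\M_p\sigma_c\|_{L^q(\Gamma)}
=a^{\frac1q-1}n^{\frac1q-\frac1p}\|c_\Gamma\|_{\ell^p}
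\asymp w_k\|c_\Gamma\|_{\ell^p}.
\]
Each \(A_k\) consists of exactly \(N\) rings, and the \(\ell^p\) and \(\ell^q\)
quasi-norms on \(\R^N\) are equivalent. Hence
\(\|\M_p\sigma_c\|_{L^q(A_k)}\asymp w_k\|c_k\|_{\ell^p}\), uniformly in \(k\).
Taking the \(\ell^q\) quasi-norm over \(k\) finishes the proof.
\end{proof}

\subsection{Proof of the main theorem for all exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(\delta_0:=\rho_0/8\) and let \(\delta<\delta_0\). By
Lemma~\ref{lem:tiling}, the pockets have diameter less than
\(\rho_0\le\frac12\), so \(\mathcal P_\delta\) is a \(\rho_0\)-partition.

\smallskip
\noindent
\emph{(i) Synthesis.} Let \(c\in\ell^{p,q}_w\). If \(w\in Q\), then
\(Q\subset B(w,1)\), and \(\sigma_c\) is constant on \(Q\). So
Lemma~\ref{lem:max} applies to \(\sigma_c\) with \(b=1/a\). Together with
Lemma~\ref{lem:tiling}, it shows that \(\sigma_c^*\) has finite mixed norm, and
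hence is finite everywhere. Theorem~\ref{thm:pointwise}(i) now gives the
convergence of \(Sc\) and the estimate
\[
\|Sc\|_{\Fpq}\lesssim\|\sigma_c^*\|_{p,q}\lesssim\|\sigma_c\|_{p,q}
\asymp\|c\|_{\ell^{p,q}_w}.
\]

\smallskip
\noindent
\emph{(ii) Coefficient recovery.} Let \(f\in\Fpq\). By Lemma~\ref{lem:max},
\(f^\sharp\) has finite mixed norm, so \(f\in E\).
Theorem~\ref{thm:pointwise}(ii) gives \(STf=f\) and
\[
\|Tf\|_{\ell^{p,q}_w}\asymp\|\sigma_{Tf}\|_{p,q}\lesssim\|f^\sharp\|_{p,q}
\lesssim\|f\|_{\Fpq}.
\]
This bounds the infimum in (ii) from above, and (i) bounds it from below.
\end{proof}

\subsection{Point evaluations and the normalized formulation}

We close with the form of the theorem that \cite{FT} applies to Carleson
measures.

\begin{corollary}\label{cor:normalized}
In the setting of Theorem~\ref{thm:main}, let \(Q\subset A_k\) be a pocket. Then
\[
Wf(z)\lesssim w_k^{-1}\|f\|_{\Fpq}\quad(z\in Q,\ f\in\Fpq),
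\qquad
\|\kappa_{\zeta_Q}\|_{\Fpq}\asymp w_k .
\]
Hence the synthesis and recovery estimates also hold for the atoms
\(\kappa_{\zeta_Q}/\|\kappa_{\zeta_Q}\|_{\Fpq}\), with the weights \(w_k\)
replaced by \(1\).
\end{corollary}

\begin{proof}
By \eqref{eq:env}, \(Wf(z)\mathbf 1_Q\le ef^\sharp\). Lemma~\ref{lem:tiling}
gives \(\|\mathbf 1_Q\|_{p,q}\asymp w_k\), so the first estimate follows from
Lemma~\ref{lem:max}. With \(f=\kappa_{\zeta_Q}\) and \(z=\zeta_Q\), it reads
\(w_k\lesssim\|\kappa_{\zeta_Q}\|_{\Fpq}\). The reverse bound is
Theorem~\ref{thm:main}(i) for a sequence with one nonzero entry. The last
assertion follows on multiplying each \(c_Q\) by \(\|\kappa_{\zeta_Q}\|_{\Fpq}\).
\end{proof}

\begin{remark}
The first estimate in Corollary~\ref{cor:normalized} is \cite[Lemma~2.4]{FT}.
The proof given there uses the comparison
\(M_\infty(f,r)\lesssim(1+r)^{1/p}M_p(f,r)\) on a single circle. For
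\(p<\infty\) that comparison fails: if \(f(z)=e^{nz}\), then
\(M_\infty(f,1)/M_p(f,1)\to\infty\) as \(n\to\infty\). The argument above shows
that the conclusion of the lemma is nevertheless correct.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG}
\'O. Blasco and A. Galbis,
\emph{Boundedness and compactness of Hausdorff operators on Fock spaces},
Trans. Amer. Math. Soc. \textbf{377} (2024), 5165--5196.

\bibitem{CR}
R. R. Coifman and R. Rochberg,
\emph{Representation theorems for holomorphic and harmonic functions in \(L^p\)},
Ast\'erisque \textbf{77} (1980), 11--66.

\bibitem{FT}
X. Fang and P. T. Tien,
\emph{Sharp Gaussian mixed-norm theory for Fock spaces},
preprint, 2026, arXiv:2609.26821.

\bibitem{FT2}
X. Fang and P. T. Tien,
\emph{Sampling and interpolation in Gaussian mixed-norm Fock spaces},
preprint, 2026, arXiv:2609.23572.

\bibitem{FG}
H. G. Feichtinger and K. Gr\"ochenig,
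\emph{Banach spaces related to integrable group representations and their atomic
decompositions. I},
J. Funct. Anal. \textbf{86} (1989), 307--340.

\bibitem{Gro}
K. Gr\"ochenig,
\emph{Describing functions: atomic decompositions versus frames},
Monatsh. Math. \textbf{112} (1991), 1--42.

\bibitem{JPR}
S. Janson, J. Peetre, and R. Rochberg,
\emph{Hankel forms and the Fock space},
Rev. Mat. Iberoamericana \textbf{3} (1987), 61--138.

\bibitem{Pee}
J. Peetre,
\emph{On spaces of Triebel--Lizorkin type},
Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{Rau}
H. Rauhut,
\emph{Coorbit space theory for quasi-Banach spaces},
Studia Math. \textbf{180} (2007), 237--253.

\bibitem{RU}
H. Rauhut and T. Ullrich,
\emph{Generalized coorbit space theory and inhomogeneous function spaces of
Besov--Lizorkin--Triebel type},
J. Funct. Anal. \textbf{260} (2011), 3299--3362.

\bibitem{RVV}
J. L. Romero, J. T. van Velthoven, and F. Voigtlaender,
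\emph{On dual molecules and convolution-dominated operators},
J. Funct. Anal. \textbf{280} (2021), no.~10, Art.~108963.

\bibitem{VV}
J. T. van Velthoven and F. Voigtlaender,
\emph{Coorbit spaces associated to quasi-Banach function spaces and their
molecular decomposition},
arXiv:2203.07959.

\bibitem{Wal}
R. Wallst\'en,
\emph{The \(S^p\)-criterion for Hankel forms on the Fock space, \(0<p<1\)},
Math. Scand. \textbf{64} (1989), 123--132.

\bibitem{Zhu}
K. Zhu,
\emph{Analysis on Fock Spaces},
Graduate Texts in Mathematics, vol.~263, Springer, New York, 2012.

\end{thebibliography}

\end{document}
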